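\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Stol}{\mathrm{Sto}_<}
\newcommand{\Constrz}{\mathrm{Constr}_0}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
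\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A Short Proof of Inversion for the Topological Laplace Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zhang proved that the topological Laplace transform is an equivalence from co-Stokes structures of exponential type to constructible sheaves on $\bbC$ with vanishing cohomology.
We give a short, self-contained proof over any field.

Cutting the plane along a line splits a stalk into two summands, on either side of the transform.
A single natural map matches the two splittings, and this gives both inversion formulas.
The usual structure theory of Stokes filtrations is replaced by the fact that a convex function on $\bbR$ which is bounded above is constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Betti data of an nc-Hodge structure of exponential type \cite{KKP} can be recorded on either side of the Fourier transform, as one of the following:
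\begin{enumerate}[wide, label=(\roman*)]
\item A co-Stokes structure $(\cL,\cL_<)$ of exponential type on the circle.
\item A constructible sheaf $\cF$ on $\bbC$ with $R\Gamma(\bbC,\cF)=0$.
\end{enumerate}
One passes from (ii) to (i) by taking sections over half-planes.
Yu and Zhang \cite{YZ} found a geometric construction in the other direction, and proved that the two are mutually inverse.
This note gives a short proof of their theorem, starting from the definitions.

\medskip
\paragraph*{\bfseries The two transforms}

Let $P_{\xi,\theta}\subset\bbC$ be the closed half-plane with inner normal $e^{i\theta}$ whose boundary passes through $\xi$.
On stalks, the two functors are
\[
\Psi(\cF)_{<\xi,\theta}=\cF(P_{\xi,\theta}),\qquad \Phi(\cL)_\xi=H^1(S^1,\cL_{<\xi}).
\]

\begin{theorem}[{\cite[Theorems 1.1 and 6.1]{YZ}}; Theorem \ref{thm:main} below]
Over any field, $\Phi$ and $\Psi$ are quasi-inverse equivalences between the category $\Stol$ of co-Stokes structures of exponential type and the category $\Constrz$ of constructible sheaves on $\bbC$ with vanishing cohomology.
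\end{theorem}

\medskip
\paragraph*{\bfseries Cutting along a line}

For a fixed $\xi$ and all but finitely many $\theta$, there are isomorphisms
\begin{align}
\cF(P_{\xi,\theta})\oplus\cF(P_{\xi,\theta+\pi})&\isoto\cF_\xi, \label{eq:A}\\
\cL_{<\xi,\theta}\oplus\cL_{<\xi,\theta+\pi}&\isoto\Phi(\cL)_\xi. \label{eq:B}
\end{align}
The first is Mayer--Vietoris for two half-planes.
The second is Mayer--Vietoris for two half-circles, once we know that $\cL_{<\xi}$ has no cohomology on either of them.
We prove this vanishing directly, by noting that the order of growth of a section is a convex function (Lemma \ref{lem:half-circle}).

The components of \eqref{eq:B} are stalks of one morphism of sheaves $g$ on $\bbC\times S^1$.
Varying $\xi$, this shows that $\Phi(\cL)$ is constructible.
It also defines the natural map $\id\to\Psi\Phi$.
Finally, the natural maps $\Phi\Psi\to\id$ and $\id\to\Psi\Phi$ each fit into a commutative triangle with \eqref{eq:A} and \eqref{eq:B}, so both are isomorphisms.

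The proof in \cite{YZ} takes as input the splitting theorem for Stokes filtrations on half-circles and the linear-algebra description of $\Constrz$.
It passes through an auxiliary category of sheaves on $\bbC^*$, and obtains the second inversion formula by a separate argument with a zigzag of adjunctions.
None of these is needed here, and the existence of splittings on half-circles comes out as Corollary \ref{cor:splitting}.

\medskip
\paragraph*{\bfseries Related works}

The theorem and the functor $\Phi$ are due to Yu and Zhang.
So are the map $\Phi\Psi\to\id$ used below and the equalities of dimensions underlying \eqref{eq:A} and \eqref{eq:B}; see \cite[Lemmas 6.3, 6.6 and Theorem 6.8]{YZ}.
Sabbah \cite[Part III]{Sab25} gave a variant of the construction, proved that it is an equivalence \cite[Proposition 8.2]{Sab25}, and compared it directly with the Laplace transform of $D$-modules.
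His treatment also uses Mayer--Vietoris on the circle, so we claim no novelty for cutting the circle in two.
We have consulted that treatment only in part, and the step-by-step comparison above is with \cite{YZ} alone.

The functor $\Psi$, and its splitting by parallel cuts in Section \ref{sec:Psi}, go back to Malgrange \cite{Mal91}; see also \cite[\S 2.3.2]{KKP}, \cite[Chapter 7]{Sab13}, \cite{DHMS} and \cite{KSS}.
Lemma \ref{lem:half-circle} is a topological form of Watson's lemma, and is a known consequence of the splitting theorem (\cite{Mal83}, \cite[Proposition 2.2]{HS}).
Our proof of it borrows the Phragm\'en--Lindel\"of indicator from complex analysis \cite{Lev}.
The map $g$ is an explicit form of the unit of Poincar\'e--Verdier duality along the circle \cite[Chapter III]{KS}.
What this note contributes is the convexity argument and the use of $g$ to obtain constructibility and both inversion formulas from \eqref{eq:B}.

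\section{Review of the two categories}

This section fixes the notation and the definitions.
Let $k$ be a field.
All sheaves are sheaves of $k$-vector spaces, and $S^1=\bbR/2\pi\bbZ$ has its usual orientation.
We write $\cF(Y)$ for the sections of $\cF|_Y$, and $k_W$ for the constant sheaf on an open set $W$, extended by zero.

We use only general sheaf theory \cite[Chapter II]{KS}: the Mayer--Vietoris and Leray sequences, homotopy invariance for locally constant coefficients, and, for a proper map $p$, the formulas
\[
(R^jp_*\cG)_\xi=H^j(p^{-1}(\xi),\cG),\qquad R^jp_*(p^*\cF\otimes\cG)=\cF\otimes R^jp_*\cG .
\]

\begin{notation}
For $c,\xi\in\bbC$ and $\theta\in S^1$, write $c<_\theta\xi$ if $\re\big((c-\xi)e^{-i\theta}\big)<0$.
Put
\[
P_{\xi,\theta}\coloneqq\big\{x\in\bbC : \re\big((x-\xi)e^{-i\theta}\big)\ge0\big\},\qquad l_{\xi,\theta}\coloneqq\partial P_{\xi,\theta}.
\]
Thus $c<_\theta\xi$ if and only if $c\notin P_{\xi,\theta}$.
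Given a finite set $C\subset\bbC$, call the pair $(\xi,\theta)$ \emph{generic} if $l_{\xi,\theta}\cap C\subset\{\xi\}$.
This condition is unchanged by $\theta\mapsto\theta+\pi$, and for each $\xi$ it holds for all but finitely many $\theta$.
\end{notation}

\begin{definition}\label{def:Stokes}
A \emph{co-Stokes structure of exponential type}, with exponents in a finite set $C\subset\bbC$, is a local system $\cL$ of finite rank on $S^1$ with subsheaves $\cL_{<\xi}$, $\xi\in\bbC$, such that $S^1$ is covered by open arcs $J$ admitting a \emph{splitting}.
This means a decomposition $\cL(J)=\bigoplus_{c\in C}V_c$ such that
\[
\cL_{<\xi,\theta}=\bigoplus_{c<_\theta\xi}V_c\qquad\text{for all }\xi\in\bbC,\ \theta\in J.
\]
Morphisms are the maps of local systems preserving every $\cL_{<\xi}$.
The resulting category is $\Stol$.
\end{definition}

In any direction $\theta\in J$ where the numbers $\re(ce^{-i\theta})$, $c\in C$, are distinct, $d_c\coloneqq\dim V_c$ is the jump of the filtration at $c$.
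So $d_c$ depends neither on the splitting nor, since $S^1$ is connected, on $J$.
In particular Definition \ref{def:Stokes} is equivalent to \cite[Definition 2.3]{YZ}.

\begin{definition}
The category $\Constrz$ consists of the sheaves $\cF$ on $\bbC$ which have finite-dimensional stalks, are locally constant outside some finite set $C$, and satisfy $R\Gamma(\bbC,\cF)=0$.
\end{definition}

In both definitions we are free to enlarge $C$.

\section{From sheaves on the plane to co-Stokes structures}\label{sec:Psi}

Here we prove \eqref{eq:A} and construct $\Psi$.
Fix $\cF\in\Constrz$, locally constant outside $C$.

\begin{lemma}\label{lem:plane}
The following maps are bijective.
\begin{enumerate}[wide]
\item The restriction $\cF(Y)\to\cF_x$, if $Y$ is convex, $x\in Y$ and $Y\cap C\subset\{x\}$.
\item The sum of restrictions $\cF(Y_1)\oplus\cF(Y_2)\to\cF(Y_1\cap Y_2)$, if $\bbC=Y_1\cup Y_2$ with both sets open or both closed.
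\item The sum of restrictions $\cF(P_{\xi,\theta})\oplus\cF(P_{\xi,\theta+\pi})\to\cF_\xi$, if $(\xi,\theta)$ is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
For an open disk $D$ centered at $x$, the inclusion $(Y\cap D)\setminus\{x\}\subset Y\setminus\{x\}$ is a homotopy equivalence of sets on which $\cF$ is locally constant.
So every section over $Y\cap D$ extends uniquely to $Y$, which gives (1).
Statement (2) is Mayer--Vietoris, since $R\Gamma(\bbC,\cF)=0$.
For (3), apply (2) to the two half-planes and (1) to the line $l_{\xi,\theta}$.
\end{proof}

\begin{definition}
Put $\cL_\theta\coloneqq\colim_\xi\cF(P_{\xi,\theta})$, the colimit being taken along restriction to smaller half-planes.
If $R>0$ exceeds every $|c|$, $c\in C$, then $\cL_\theta=\cF_{Re^{i\theta}}$ by Lemma \ref{lem:plane}(1).
So the $\cL_\theta$ are the stalks of a local system $\cL$, namely the restriction of $\cF$ to the circle $|x|=R$.
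It is independent of $R$, by radial parallel transport.
Let $\cL_{<\xi,\theta}$ be the image of $\cF(P_{\xi,\theta})$ in $\cL_\theta$, and set $\Psi(\cF)\coloneqq(\cL,\cL_<)$.
\end{definition}

This construction is functorial in $\cF$.
By the next proposition, it is the functor described in \cite[Remark 4.3]{YZ}.
Call $\phi\in S^1$ \emph{admissible} if no line of direction $e^{i\phi}$ contains two points of $C$, and put
\[
I_\phi\coloneqq(\phi-\pi/2,\phi+\pi/2),\qquad \rho_c\coloneqq c-\bbR_{\ge0}\,e^{i\phi}\quad(c\in C).
\]
The arcs $I_\phi$ with $\phi$ admissible cover $S^1$.

\begin{proposition}\label{prop:Psi}
For admissible $\phi$, the spaces $V_c\coloneqq\cF(\bbC\setminus\rho_c)$ form a splitting of $\Psi(\cF)$ over $I_\phi$.
Hence $\Psi(\cF)$ is a co-Stokes structure with exponents in $C$.
Moreover $\cF(P_{\xi,\theta})\to\cL_{<\xi,\theta}$ is bijective for all $(\xi,\theta)$.
\end{proposition}

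\begin{proof}
For $A\subset C$ put $U_A\coloneqq\bbC\setminus\bigcup_{c\in A}\rho_c$, and let $U\coloneqq U_C$.
The rays are disjoint, so Lemma \ref{lem:plane}(2) and induction on $|A|$ give
\[
\cF(U_A)=\bigoplus_{c\in A}V_c\ \subset\ \bigoplus_{c\in C}V_c=\cF(U).
\]
Let $\theta\in I_\phi$, $P\coloneqq P_{\xi,\theta}$ and $A\coloneqq\{c\in C: c<_\theta\xi\}$.
A half-plane with inner normal $e^{i\theta}$ which misses $c$ also misses $\rho_c$.
Hence $P\subset U_A$ and $P_{Re^{i\theta},\theta}\subset U$.
Translation by $te^{i\phi}$, $t\ge0$, maps each of $U$ and $U\cap P$ into itself, and for large $t$ it moves any compact set into a half-plane contained in $U\cap P$.
So both sets are connected and simply connected.
As they miss $C$, we get $\cF(U)=\cF(U\cap P)=\cL_\theta=\cL(I_\phi)$.

It remains to show that $\cF(U_A)\to\cF(P)$ is bijective.
It is injective because $\cF(U_A)\subset\cF(U\cap P)$.
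Given $s\in\cF(P)$, extend $s|_{U\cap P}$ to $\tilde s\in\cF(U)$.
Let $N_c$ be the open $\delta$-neighborhood of $\rho_c$, with $\delta$ so small that these convex sets are disjoint.
For $c\in C\cap P$, Lemma \ref{lem:plane}(1) shows that the germ of $s$ at $c$ extends to a section $s_c$ over $N_c$, and that $s_c=s$ on $N_c\cap P$.
Then $s_c$ and $\tilde s$ agree at $c+\frac\delta2e^{i\phi}$, hence on the connected set $N_c\cap U=N_c\setminus\rho_c$.
So $\tilde s$ and the $s_c$ glue to a section over $U_A$ extending $s$.
\end{proof}

\section{From co-Stokes structures to sheaves on the plane}

Here we construct $\Phi$ and the map $g$, prove \eqref{eq:B}, and deduce that $\Phi$ takes values in $\Constrz$.
Fix $\cL\in\Stol$ with exponents in $C$.
Let $p$ and $q$ be the projections of $X\coloneqq\bbC\times S^1$ to $\bbC$ and $S^1$.

\begin{definition}
Let $\cL_<\subset q^*\cL$ be the subsheaf with stalk $\cL_{<\xi,\theta}$ at $(\xi,\theta)$.
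Over an arc $J$ with a splitting, it is
\begin{equation}\label{eq:local}
\cL_<|_{\bbC\times J}=\bigoplus_{c\in C}V_c\otimes k_{\Omega_c},\qquad \Omega_c\coloneqq\{(\xi,\theta)\in\bbC\times J: c<_\theta\xi\}.
\end{equation}
The \emph{topological Laplace transform} of $\cL$ is $\Phi(\cL)\coloneqq R^1p_*\cL_<$.
\end{definition}

\begin{remark}
This is the functor of \cite[Definition 5.1]{YZ}.
There it is written $Rp_!\,r^!\cG$, where $r\colon X\to\bbC^*$ sends $(\xi,\theta)$ to $\exp\big(\re(\xi e^{-i\theta})+i\theta\big)$ and $\cG$ is characterized by $r^*\cG=\cL_<$.
As $r$ is a trivial $\bbR$-bundle, that complex is $Rp_*\cL_<[1]$, which equals $\Phi(\cL)$ by Proposition \ref{prop:circle} below.
\end{remark}

Let $\cG$ be any sheaf on $X$.
For $D\subset\bbC$ open and $J\subset S^1$ an open arc, the orientation gives $H^1(S^1,k_J)=k$, and so $R^1p_*k_{D\times J}=k_D$.
A section $s\in\cG(D\times J)$ is a morphism $k_{D\times J}\to\cG$.
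Applying $R^1p_*$ turns it into a section of $R^1p_*\cG$ over $D$.
This is compatible with shrinking $D$ and $J$, so it defines a morphism
\begin{equation}\label{eq:g}
g\colon\cG\longrightarrow p^*R^1p_*\cG,
\end{equation}
natural in $\cG$.
Its stalk $g_{\xi,\theta}$ sends $s$ to the image of $1$ under the map $H^1(S^1,k_J)\to H^1(\{\xi\}\times S^1,\cG)$ induced by $s$.
For $\cG=p^*\cF$, the orientation identifies $R^1p_*p^*\cF$ with $\cF$, and $g$ is the identity.

\begin{lemma}\label{lem:half-circle}
If $(\xi,\theta)$ is generic and $I\coloneqq[\theta,\theta+\pi]$, then $H^*(I,\cL_{<\xi})=0$.
\end{lemma}

\begin{proof}
We first show that $H^0=0$.
For $t\in\bbR$ let $\theta_t\coloneqq\theta+\arg(t+i)$, which runs through the interior of $I$.
For $x\in\bbC$ consider the affine function
\[
f_x(t)\coloneqq\re\big((x-\xi)e^{-i\theta}(t-i)\big).
\]
Then $c<_{\theta_t}x$ if and only if $f_c(t)<f_x(t)$.
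We have $f_\xi=0$, and by genericity $f_c$ has nonzero slope for every $c\in C\setminus\{\xi\}$.

Suppose that $s$ is a nonzero section of $\cL_{<\xi}$ over $I$.
As a section of $\cL$, it vanishes nowhere.
Put
\[
h(t)\coloneqq\inf\{f_x(t): x\in\bbC,\ s_{\theta_t}\in\cL_{<x,\theta_t}\}.
\]
If $s=\sum s_c$ in a local splitting, then locally $h=\max\{f_c: s_c\ne0\}$.
Every $c$ with $s_c\neq0$ satisfies $c<_{\theta_t}\xi$, so $f_c(t)<0$ and $c\ne\xi$.
Thus $h$ is negative, and is locally the maximum of finitely many affine functions of nonzero slope.
It is therefore convex, bounded above and nonconstant on $\bbR$, which is impossible.

Next we compute the Euler characteristic.
The set $I_c\coloneqq\{\theta'\in I:c<_{\theta'}\xi\}$ is empty if $c=\xi$.
Otherwise, by genericity, it has the form $[\theta,a)$ or $(a,\theta+\pi]$ with $a$ interior to $I$.
Subdivide $I$ at these points $a$.
Then $\cL_{<\xi}$ is constant on each open edge, so its cohomology is that of the two-term complex
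\[
\bigoplus_{\text{vertices }v}\cL_{<\xi,v}\longrightarrow\bigoplus_{\text{edges }e}\cL_{<\xi}(e).
\]
Each $I_c$ contains as many vertices as edges, so each $c$ contributes the same multiple of $d_c$ to the dimensions of the two terms.
The differential is injective by the first part, hence bijective.
\end{proof}

\begin{proposition}\label{prop:circle}
We have $R^jp_*\cL_<=0$ for $j\ne1$.
For generic $(\xi,\theta)$, the map
\[
g_{\xi,\theta}+g_{\xi,\theta+\pi}\colon\cL_{<\xi,\theta}\oplus\cL_{<\xi,\theta+\pi}\longrightarrow\Phi(\cL)_\xi
\]
is bijective.
\end{proposition}

\begin{proof}
Given $\xi$, take any $\theta$ with $(\xi,\theta)$ generic, and cover $S^1$ by $[\theta,\theta+\pi]$ and $[\theta+\pi,\theta+2\pi]$.
By Lemma \ref{lem:half-circle} and Mayer--Vietoris, $H^j(S^1,\cL_{<\xi})=0$ for $j\ne1$, and the connecting map
\[
\partial\colon\cL_{<\xi,\theta}\oplus\cL_{<\xi,\theta+\pi}\longrightarrow H^1(S^1,\cL_{<\xi})
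\]
is bijective.
For the sheaf $k_J$, with $J$ a short arc around $\theta$ or $\theta+\pi$, the connecting map $k\to H^1(S^1,k_J)=k$ is $\pm1$.
By naturality, the two components of $\partial$ are $\pm g_{\xi,\theta}$ and $\pm g_{\xi,\theta+\pi}$.
\end{proof}

\begin{proposition}\label{prop:Phi}
The sheaf $\Phi(\cL)$ belongs to $\Constrz$ and is locally constant outside $C$.
\end{proposition}

\begin{proof}
The stalks are finite-dimensional by Proposition \ref{prop:circle}.
Given $\xi\notin C$, choose $\theta$ and a disk $D$ around $\xi$ such that $l_{x,\theta}\cap C=\emptyset$ for all $x\in D$.
Then $\cL_<$ is constant on $D\times\{\theta\}$ and on $D\times\{\theta+\pi\}$.
Restricting $g$ to these two sets and adding gives a morphism from a constant sheaf to $\Phi(\cL)|_D$.
It is an isomorphism by Proposition \ref{prop:circle}.

Let $J$ be an arc with a splitting.
The complement of $\Omega_c$ in $\bbC\times J$ is homeomorphic to the product of a closed half-plane with $J$.
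Both it and $\bbC\times J$ are contractible, so $H^*(\bbC\times J,k_{\Omega_c})=0$.
Such arcs form a basis of $S^1$, so \eqref{eq:local} gives $Rq_*\cL_<=0$.
Therefore $R\Gamma(\bbC,\Phi(\cL))=R\Gamma(X,\cL_<)[1]=0$.
\end{proof}

\section{The two transforms are mutually inverse}

We now compare Lemma \ref{lem:plane}(3) with Proposition \ref{prop:circle}.

\begin{theorem}\label{thm:main}
The functors $\Phi\colon\Stol\to\Constrz$ and $\Psi\colon\Constrz\to\Stol$ are quasi-inverse equivalences.
\end{theorem}

The proof occupies the next two subsections.

\subsection{The isomorphism $\Phi\Psi\to\id$}

Let $\cF\in\Constrz$ and $\cL\coloneqq\Psi(\cF)$.
The restriction maps $\cL_{<\xi,\theta}=\cF(P_{\xi,\theta})\to\cF_\xi$ are the stalks of a morphism $\ev\colon\cL_<\to p^*\cF$.
Indeed, in the splitting of Proposition \ref{prop:Psi}, they send $v\in V_c=\cF(\bbC\setminus\rho_c)$ to the section $p^*v$ over $\Omega_c$.
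Put
\[
\varepsilon\coloneqq R^1p_*(\ev)\colon\Phi\Psi(\cF)\longrightarrow R^1p_*p^*\cF=\cF .
\]
This is natural in $\cF$, and the naturality of \eqref{eq:g} gives $\varepsilon_\xi\circ g_{\xi,\theta}=\ev_{\xi,\theta}$.
Given $\xi$, choose $\theta$ with $(\xi,\theta)$ generic, and consider
\[
\cF(P_{\xi,\theta})\oplus\cF(P_{\xi,\theta+\pi})\xrightarrow{\ g_{\xi,\theta}+g_{\xi,\theta+\pi}\ }\Phi(\cL)_\xi\xrightarrow{\ \varepsilon_\xi\ }\cF_\xi .
\]
The first map is bijective by Proposition \ref{prop:circle}, and the composite is bijective by Lemma \ref{lem:plane}(3).
So $\varepsilon$ is an isomorphism.

\subsection{The isomorphism $\id\to\Psi\Phi$}

Let $\cL\in\Stol$ have exponents in $C$, and put $\cF\coloneqq\Phi(\cL)$.
An element of $\cL_{<\xi,\theta}$ lies in $\cL_{<x,\theta}$ for every $x\in P_{\xi,\theta}$, so it defines a section of $\cL_<$ over $P_{\xi,\theta}\times\{\theta\}$.
Applying $g$ gives maps
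\[
\eta_{\xi,\theta}\colon\cL_{<\xi,\theta}\longrightarrow\cF(P_{\xi,\theta})=\Psi(\cF)_{<\xi,\theta},
\]
compatible with shrinking the half-plane.
For $\xi=Re^{i\theta}$ with $R$ large, these are maps $\cL_\theta\to\Psi(\cF)_\theta$, and they are the stalks of the pullback of $g$ along $\theta\mapsto(Re^{i\theta},\theta)$.
So we have a morphism of co-Stokes structures $\eta\colon\cL\to\Psi\Phi(\cL)$, natural in $\cL$.
For generic $(\xi,\theta)$, consider
\[
\cL_{<\xi,\theta}\oplus\cL_{<\xi,\theta+\pi}\xrightarrow{\ \eta_{\xi,\theta}\oplus\eta_{\xi,\theta+\pi}\ }\cF(P_{\xi,\theta})\oplus\cF(P_{\xi,\theta+\pi})\longrightarrow\cF_\xi .
\]
The second map is bijective by Lemma \ref{lem:plane}(3), and the composite is bijective by Proposition \ref{prop:circle}.
So $\eta_{\xi,\theta}$ is bijective.

Any pair $(\xi,\theta)$ becomes generic when $\xi$ is replaced by $\xi-\delta e^{i\theta}$ with $\delta>0$ small.
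This does not change the set $\{c\in C:c<_\theta\xi\}$.
Both $\cL$ and $\Psi(\cF)$ have exponents in $C$, so it changes neither the source nor the target of $\eta_{\xi,\theta}$.
Hence every $\eta_{\xi,\theta}$ is bijective, and $\eta$ is an isomorphism.
Theorem \ref{thm:main} is proved. \qed

\medskip

Combining the theorem with Proposition \ref{prop:Psi} recovers the existence part of the classical splitting theorem.

\begin{corollary}\label{cor:splitting}
Let $\cL\in\Stol$ have exponents in $C$, and let $\phi$ be admissible.
Then $\cL$ has a splitting over the whole half-circle $I_\phi$, with $V_c\simeq\Phi(\cL)(\bbC\setminus\rho_c)$.
\end{corollary}

\begin{remark}
For $k=\bbC$, the Riemann--Hilbert correspondence identifies $\Psi$ with the localized Fourier transform of regular holonomic $D$-modules on the affine line with vanishing de Rham cohomology \cite[Chapter 7]{Sab13}.
By Theorem \ref{thm:main}, it then identifies $\Phi$ with the inverse transform.
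This is \cite[Corollary 6.9]{YZ}, which is deduced there in the same way.
\end{remark}

\end{document}
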